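\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\per}{per}

\title{A short proof of the sharp $l_p$ upper bound for permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U(n,p)$ be the largest permanent of an $n\times n$ matrix whose rows have
$l_p$ norm one. Samorodnitsky determined $U(n,p)$ for $p$ close to $1$, and
estimated it up to a subexponential factor for the remaining $p<2$. Bristiel and
Caputo later derived the exact value, $\max\{1,\,n!/n^{n/p}\}$, from an entropy
inequality for random permutations.

We give a short direct proof of the exact formula, and hence of Samorodnitsky's
theorem. The proof deletes the row and the column of a largest entry of an optimal
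matrix, and applies the arithmetic--geometric mean inequality to what is left.
\end{abstract}

\section{Introduction}

For a square matrix $A=(a_{ij})$ of order $n$, write
\[
\per(A)=\sum_{\sigma\in S_n}\ \prod_{i=1}^n a_{i\sigma(i)}
\]
for its {\it permanent}, the sum running over all permutations of $\{1,\dots,n\}$.

Our subject is the best bound on the permanent in terms of the $l_p$ norms of the
rows. For $1\le p<\infty$, let $U(n,p)$ denote the maximum of $\per(A)$ over the
real $n\times n$ matrices in which every row has $l_p$ norm $1$. The maximum exists
by compactness. It is attained at a nonnegative matrix, since passing to absolute
values cannot decrease the permanent. Rescaling the rows shows that every real
$n\times n$ matrix $B$, with rows $b_1,\dots,b_n$, satisfies
\begin{equation}\label{eq:hom}
\per(B)\le U(n,p)\prod_{i=1}^n\|b_i\|_p .
\end{equation}

There are two natural candidates for the maximum. The identity matrix has permanent
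$1$, and the matrix with constant entries $n^{-1/p}$ has permanent
\[
f_n(p)=\frac{n!}{n^{n/p}} .
\]
Caputo, Carlen, Lieb and Loss (see \cite{CLL}), and independently Samorodnitsky
\cite{Sam}, conjectured that one of the two is always optimal. The earlier results
are as follows.

\begin{enumerate}
\item
The case $p=1$ is immediate. Carlen, Lieb and Loss \cite{CLL} gave two proofs for
$p=2$, which settles all $p\ge2$, and obtained a weaker bound for $1<p<2$ by
interpolation. Other proofs for $p\ge 2$ are listed in \cite{Sam}.

\item
Samorodnitsky \cite{Sam} proved the conjecture for $p\le p_0(n)$, where
\[
p_0(n)=\frac{n\log n-(n-1)\log(n-1)}{\log n}\qquad(n\ge2),
\]
and proved it up to a subexponential factor for $p_0(n)\le p\le2$. (Logarithms are
natural throughout.)

\item
Bristiel and Caputo \cite{BC} proved the whole conjecture, and also described the
cases of equality. They obtain it from a sharp subadditivity inequality for the
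entropy of a random permutation. A proof of that inequality is also given by Frieze
and P\'erez-Gim\'enez \cite[Appendix B]{FP}.
\end{enumerate}

This paper gives a new, self-contained proof of the exact formula.

\begin{theorem}[Bristiel and Caputo]\label{thm:main}
For all $n\ge1$ and $1\le p<\infty$,
\[
U(n,p)=\max\left\{1,\ \frac{n!}{n^{n/p}}\right\}.
\]
\end{theorem}

The main theorem of \cite{Sam} follows in a few lines.

\begin{corollary}[Samorodnitsky]\label{cor:sam}
Let $n\ge2$ and $p_0=p_0(n)$.
\begin{enumerate}
\item
If $1\le p\le p_0$, then $U(n,p)=1$, so the identity matrix is optimal.
\item
If $p_0\le p\le2$, then
\[
\max\left\{1,\frac{n!}{n^{n/p}}\right\}\le U(n,p)\le
\exp\left\{\frac{p-1}{p}\,e^{1/(p-1)}\right\}\cdot\frac{n!}{n^{n/p}} .
\]
\end{enumerate}
\end{corollary}

\subsection{The method and earlier proofs}

The earlier proofs that reach below $p=2$ with a sharp constant pass through an
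auxiliary extremal problem in $n$ variables. In \cite{Sam}, an inequality of Baum,
Petrie, Soules and Weiss and a Bregman-type computation reduce the theorem to
maximizing $\sum_i y_i^{1/p}\prod_{j\ne i}(1-y_j)^{1/p}$ over the simplex. That
maximum is found by a second induction, an analysis of the gradient and the Hessian,
and a study of the remaining function of one variable. The entropy proofs
\cite{BC,FP} need a sharp entropy inequality for a single probability vector. They
lift it to permutations by a recursion, after which duality gives the bound on the
permanent.

Here the auxiliary problem does not arise. The permanent of an optimal matrix can
be read off from one positive entry and its minor. If we choose a largest entry, the
minor can be bounded in terms of that entry alone. The resulting bound is
log-convex in the logarithm of the entry, so only the two extreme values of the
entry matter, and these correspond to the two candidate matrices. Choosing a largest
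entry also lets us measure the minor in $l_r$ for any $r\ge p$. This change of
exponent removes the subexponential loss in \cite{Sam}.

Several ingredients are borrowed. Induction through minors goes back to Bregman
\cite{Breg} and Schrijver \cite{Sch}. It is used for row norms in \cite{Sam,GS},
and, with a specially chosen row of a doubly stochastic matrix, for a bounded-rank
problem by Lavi \cite{Lavi}. Optimality conditions of the kind in
Lemma~\ref{lem:opt} are classical in the van der Waerden problem \cite{MN}, and
(\ref{eq:opt}) is the fixed-point equation of the map used in
\cite[Section 2]{Sam}. The case $r=p$ of Theorem~\ref{thm:rec} is the recursion that
\cite{Sam} establishes for $1<p<2$. Lemma~\ref{lem:f} and the estimate in the proof
of Corollary~\ref{cor:sam} also have counterparts there. As far as we know, the
largest-entry argument and the recursion with two exponents are new. No result from
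these papers is assumed below.

\section{A recursive inequality for $U(n,p)$}

This section proves the following inequality, which carries the whole induction.

\begin{theorem}\label{thm:rec}
For $n\ge2$ and $1\le p\le r<\infty$,
\[
U(n,p)\le U(n-1,r)\cdot\max\left\{1,\ \frac{f_n(p)}{f_{n-1}(r)}\right\}.
\]
\end{theorem}

Put $U=U(n,p)$, so that $U\ge1$. Fix a nonnegative matrix $A$ with rows of $l_p$
norm $1$ and $\per(A)=U$. Write $A[i,j]$ for $A$ without row $i$ and column $j$.

\begin{lemma}\label{lem:opt}
For all $i$ and $j$,
\begin{equation}\label{eq:opt}
a_{ij}\per(A[i,j])=U\,a_{ij}^p .
\end{equation}
Consequently, the columns of $A$ have $l_p$ norm $1$ as well.
\end{lemma}

\begin{proof}
Multiply the single entry $a_{ij}$ by $t>0$ and apply (\ref{eq:hom}):
\[
U+(t-1)\,a_{ij}\per(A[i,j])\le U\left(1+(t^p-1)\,a_{ij}^p\right)^{1/p}.
\]
Equality holds at $t=1$, so the two sides have the same derivative there. This is
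(\ref{eq:opt}). Summing (\ref{eq:opt}) over $i$, we get on the left the expansion of
$\per(A)$ along column $j$. Hence $U=U\sum_i a_{ij}^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
After permuting rows and columns, we may assume that $a_{nn}$ is a largest entry of
$A$. Write $a_{nn}^p=1/x$. Since the rows are unit vectors, $1\le x\le n$.

By Lemma~\ref{lem:opt}, all row and column sums of $(a_{ij}^p)$ equal $1$.
Removing the last row and column therefore leaves $\sum_{i,j<n}a_{ij}^p=n-2+1/x$.
Since $r\ge p$ and no entry exceeds $a_{nn}$,
\[
\sum_{i,j<n}a_{ij}^r\ \le\ a_{nn}^{r-p}\left(n-2+\frac1x\right)
\ =\ x^{-r/p}\bigl(1+(n-2)x\bigr).
\]
Apply (\ref{eq:hom}) to $A[n,n]$ with exponent $r$, and then the
arithmetic--geometric mean inequality:
\begin{align*}
\per(A[n,n])&\le U(n-1,r)\prod_{i<n}\Bigl(\sum_{j<n}a_{ij}^r\Bigr)^{1/r}\\
&\le U(n-1,r)\,x^{-(n-1)/p}\left(\frac{1+(n-2)x}{n-1}\right)^{(n-1)/r}.
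\end{align*}
By (\ref{eq:opt}), $U=x^{1-1/p}\per(A[n,n])$. Thus $U\le U(n-1,r)\,g(x)$, where
\[
g(x)=x^{1-n/p}\left(\frac{1+(n-2)x}{n-1}\right)^{(n-1)/r}.
\]
The function $t\mapsto\log\bigl(1+(n-2)e^t\bigr)$ is convex, and hence so is
$t\mapsto\log g(e^t)$. It follows that $g(x)\le\max\{g(1),g(n)\}$. Finally,
$g(1)=1$, and $1+(n-2)n=(n-1)^2$ gives
\[
g(n)=n^{1-n/p}(n-1)^{(n-1)/r}=\frac{f_n(p)}{f_{n-1}(r)} .\qedhere
\]
\end{proof}

\section{Proofs of the main results}

It remains to compare consecutive values of $f_n(p)$.

\begin{lemma}\label{lem:f}
Let $n\ge2$. If $1\le p\le p_0(n)$, then $f_n(p)\le f_{n-1}(p)\le1$. If
$p\ge p_0(n)$, then $f_{n-1}(p)\le f_n(p)$. In either case
$f_{n-1}(p)\le\max\{1,f_n(p)\}$.
\end{lemma}

\begin{proof}
For $k\ge2$ the definitions give
\[
\frac{f_k(p)}{f_{k-1}(p)}=k^{\,1-p_0(k)/p}
\qquad\text{and}\qquad
p_0(k)=1+\frac{L(1/k)}{L(1-1/k)},
\]
where $L(t)=-t^{-1}\log(1-t)=1+t/2+t^2/3+\cdots$. As $L$ is positive and increasing
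on $(0,1)$, the sequence $p_0(k)$ is decreasing and exceeds $1$. So if
$p\le p_0(n)$, the ratios with $2\le k\le n$ are all at most $1$, while $f_1(p)=1$.
If $p\ge p_0(n)$, the ratio with $k=n$ is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two candidate matrices give the lower bound. We prove the upper bound by
induction on $n$, for all $p$ at once. The case $n=1$ is trivial, so let $n\ge2$.

Choose $r\ge p$ with
\[
f_{n-1}(r)=\max\{1,f_{n-1}(p)\}.
\]
If $f_{n-1}(p)\ge1$, take $r=p$. Otherwise $n\ge3$, and $r$ exists because the
continuous function $f_{n-1}$ tends to $(n-1)!>1$ at infinity.

Since $f_{n-1}(r)\ge1$, the induction hypothesis gives $U(n-1,r)=f_{n-1}(r)$.
Theorem~\ref{thm:rec} and Lemma~\ref{lem:f} now yield
\begin{align*}
U(n,p)&\le\max\{f_{n-1}(r),f_n(p)\}\\
&=\max\{1,f_{n-1}(p),f_n(p)\}=\max\{1,f_n(p)\}.\qedhere
\end{align*}
\end{proof}

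\begin{proof}[Proof of Corollary~\ref{cor:sam}]
For $p\le p_0$, Lemma~\ref{lem:f} gives $f_n(p)\le1$, so $U(n,p)=1$.

For the second claim put $s=(p-1)/p>0$ and $C_p=\exp\{s\,e^{1/(p-1)}\}$. From
$n!\ge(n/e)^n$ and $\log y\le y/e$ we get
\[
\log\frac1{f_n(p)}\ \le\ n-sn\log n\ =\ sn\log\frac{e^{1/s}}{n}
\ \le\ s\,e^{1/s-1}\ =\ \log C_p .
\]
Thus $1\le C_pf_n(p)$. Since also $C_p\ge1$, we conclude that
$U(n,p)=\max\{1,f_n(p)\}\le C_pf_n(p)$.
\end{proof}

\begin{remark}
The statement in \cite{Sam} also notes the size of the error factor $C_p$.
Theorem~\ref{thm:main} makes this factor unnecessary, but its size is easy to
check. With $u=1/(p-1)$ we have $\log C_p=e^u/(1+u)$, which increases with $u$. So
$C_p$ is bounded when $p$ stays away from $1$. Now let $p\ge p_0(n)$ and
$\ell=\log n$. Since $\log\frac n{n-1}\ge\frac1n$, we have $u\le\ell+\ell/(n-1)$.
Moreover
\[
\frac{\ell}{n-1}=\frac{\ell}{e^\ell-1}\le\frac1{1+\ell/2+\ell^2/6}
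\le\frac1{\ell+1/2}\le\log\left(1+\frac1\ell\right).
\]
Hence $\log C_p\le n(1+1/\ell)/(1+\ell)=n/\log n$.
\end{remark}

\end{document}
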